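\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.8,hscale=0.75]{geometry}
\usepackage{mathtools}
\usepackage{amsthm,amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\dom}{\mathsf{D}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}

\numberwithin{equation}{section}

\title{A short proof of well-posedness for semilinear\\
  dissipative SPDEs with singular drift}
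\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Marinelli and Scarpa on
  semilinear stochastic evolution equations with a monotone drift of
  arbitrary growth, locally Lipschitz multiplicative noise, and a
  measurable initial datum: there is a unique solution, its paths are
  continuous, and it has a finite $p$-th moment, $p>0$, whenever the
  initial datum does. The proof rests on an elementary maximum
  principle, which yields both uniqueness and the strong convergence
  of the Yosida approximations. It uses no earlier existence theorem
  for singular drifts and no extension of It\^o's formula. Three
  hypotheses of the original theorem (compact embedding,
  ultracontractivity, and a symmetry condition on the potential) are
  not needed, and uniqueness holds among all strong solutions.
\end{abstract}


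\section{Introduction}
\label{sec:intro}
Let $D \subset \erre^d$ be a bounded domain and $H:=L^2(D)$. The
subject of this paper is the stochastic evolution inclusion
\begin{equation}
  \label{eq:0}
  dX(t) + AX(t)\,dt + \beta(X(t))\,dt \ni B(t,X(t))\,dW(t),
  \qquad X(0)=X_0.
\end{equation}
Here $A$ is a coercive linear operator with sub-Markovian resolvent,
$\beta$ is a maximal monotone graph with domain $\erre$, which may
have jumps and may grow at any rate, $W$ is a cylindrical Wiener
process, and the Hilbert--Schmidt coefficient $B$ is locally Lipschitz
with linear growth.

The main theorem of Marinelli and Scarpa \cite{MS20} states that, for
every $p \in [0,\infty[$ and every $X_0 \in L^p(\Omega;H)$, equation
\eqref{eq:0} has a strong solution in a class $\cJ_p$ of processes
with continuous paths in $H$ and finite $p$-th moment, and that this
solution is unique in $\cJ_0$. Their proof has two substantial
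ingredients. The first is the well-posedness theorem of \cite{MS18},
which provides weakly continuous solutions when $B$ is Lipschitz and
$p=2$. It is obtained by pathwise compactness arguments for regular
noise, followed by a second passage to the limit in the noise. The
second is an It\^o formula for $\norm{X}^2$ that allows a drift with
values in $L^1(D)$. The first ingredient uses a compact embedding, and
both use ultracontractivity of the resolvent of $A$ and a symmetry
condition on the potential of $\beta$.

We prove the theorem without either ingredient. For additive noise the
argument consists of three observations.
\begin{itemize}
\item[(1)] The difference of two solutions with the same data solves
  an equation without noise. A maximum principle for integrable
  right-hand sides (Lemma~\ref{lm:max}) shows that it vanishes.
\item[(2)] For a dense set of data, the same maximum principle bounds
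  the Yosida approximations $X_\lambda$ by a constant. The growth of
  $\beta$ is then irrelevant and $(X_\lambda)$ is Cauchy. Since
  $X_\lambda$ is a Lipschitz function of the data, uniformly in
  $\lambda$, it is Cauchy for all square integrable data.
\item[(3)] The convergence is uniform in time. The limit is therefore
  continuous and inherits the energy inequalities of $X_\lambda$.
  By~(1), \emph{every} solution has these properties.
\end{itemize}
Thus It\^o's formula is applied only to equations with Lipschitz
drift, and the nonlinear term has to be identified only once.
Multiplicative noise and moments are then handled by the usual
arguments for Lipschitz equations, all based on one estimate
(Lemma~\ref{lm:mom}). The three hypotheses mentioned above play no
role. Nor does uniqueness require the integrability of the convex
potentials that is built into $\cJ_0$; the question of unconditional
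uniqueness was raised in \cite[\S2]{MS18}.

\medskip

We now describe the closest earlier work and the origin of our tools.
Barbu \cite{Barbu} solved \eqref{eq:0} pathwise for $A=-\Delta$ and
additive noise with a stochastic convolution continuous in space and
time. Marinelli \cite{M25} extended this to compact contraction
semigroups and bounded stochastic convolutions, with no symmetry
condition, obtaining existence by compactness and weak continuity in
$H$. Uniqueness is derived there from accretivity in $L^1(D)$, and
observation~(1) is a version of that idea. Semimartingale noise is
treated in \cite{MS-semi}, again by compactness and a generalized
It\^o formula. The Cauchy estimate for Yosida approximations is
classical; in \cite{M23} it is applied, after subtracting the noise,
to drifts of polynomial growth. Extension of a solution map by
continuity from regular driving martingales is used by
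R\u{a}\c{s}canu \cite{Ras} to construct generalized solutions, and the
noise is regularized in \cite{MS18} as well. The inequality of Kato
type behind Lemma~\ref{lm:max} goes back to Brezis and Strauss
\cite{BS} (see also \cite{AB}), and the identification of the drift
through weak compactness in $L^1$ goes back to Brezis \cite{Bre}. The
truncation of $B$ in \S\ref{sec:ex} and the moment bounds are standard
and parallel those of \cite{MS20}. Our contribution is the combination
(1)--(3), and in particular the use of the maximum principle to obtain
strong convergence with no growth condition.

\medskip

Section~\ref{sec:ass} contains the hypotheses, the main theorem, and
the classical facts we rely on. Additive noise is treated in
\S\ref{sec:add}. Existence and uniqueness for \eqref{eq:0} follow in
\S\ref{sec:ex}, and the moment and stability estimates in
\S\ref{sec:mom}. The separate results of \cite[\S6]{MS20} on spatial
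regularity are not discussed.


\section{Assumptions and preliminaries}
\label{sec:ass}
\subsection{Notation and terminology}
The norm and the scalar product of $H$ are $\norm{\cdot}$ and
$\ip{\cdot}{\cdot}$. We fix a separable Hilbert space $V$, densely and
continuously embedded in $H$, so that $V \subset H \subset V'$, and
write $\ip{\cdot}{\cdot}$ also for the duality of $V'$ and $V$. For a
fixed $T>0$ we set
\[
  Q := (0,T) \times D, \qquad E := C([0,T];H) \cap L^2(0,T;V),
\]
where $E$ carries the sum of the two norms. The filtered probability
space $(\Omega,\cF,(\cF_t)_{t \leq T},\P)$ satisfies the usual
conditions, $W$ is a cylindrical Wiener process on a separable Hilbert
space $U$, and $\cL^2$ is the space of Hilbert--Schmidt operators from
$U$ to $H$. Measurable adapted integrands are identified with their
progressive versions. We write $G \cdot W$ for the stochastic
integral, $YG$ for the functional $u \mapsto \ip{Y}{Gu}$, and
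$Y_t^*:=\sup_{s \leq t}\norm{Y(s)}$. The letter $c$ denotes constants
that may change from line to line.

\subsection{Assumptions and main result}
Let $A:V \to V'$ be linear and bounded, and let $A_2$ be its
restriction to $\dom(A_2):=\{v \in V: Av \in H\}$. We assume that
\begin{itemize}
\item[(i)] $\ip{Av}{v} \geq C\norm{v}_V^2$ on $V$, for some $C>0$;
\item[(ii)] $A_2$ has an $m$-accretive extension $A_1$ in $L^1(D)$;
\item[(iii)] $0 \leq f \leq 1$ implies
  $0 \leq (I+\delta A_1)^{-1}f \leq 1$, for all $\delta>0$.
\end{itemize}
The graph $\beta \subset \erre \times \erre$ is maximal monotone, with
domain $\erre$ and $0 \in \beta(0)$. We write $\beta=\partial j$ with
$j$ convex and $j(0)=0$, and denote the convex conjugate of $j$ by
$j^*$.

The map $B:\Omega \times [0,T] \times H \to \cL^2$ is progressively
measurable for each value of its last argument, and satisfies
$\norm{B(\omega,t,x)}_{\cL^2} \leq N(1+\norm{x})$. The arguments
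$\omega$ and $t$ will be omitted. For every $n$ there is a constant
$N_n$ such that
\[
  \norm{B(x)-B(y)}_{\cL^2} \leq N_n\norm{x-y}
  \qquad \text{if } \norm{x},\,\norm{y} \leq n.
\]
We call $B$ \emph{Lipschitz} if $N_n$ can be chosen independent of
$n$. Initial data are always $\cF_0$-measurable and $H$-valued.

\begin{defi}
  \label{def:sol}
  A measurable adapted $H$-valued process $X$ and a predictable
  $L^1(D)$-valued process $\xi$ form a strong solution to \eqref{eq:0}
  if, almost surely, $X \in L^\infty(0,T;H) \cap L^2(0,T;V)$,
  $\xi \in L^1(Q)$, $\xi \in \beta(X)$ a.e.\ in $Q$, and
  \begin{equation}
    \label{eq:sol}
    X(t) + \int_0^t AX\,ds + \int_0^t \xi\,ds
    = X_0 + \int_0^t B(X)\,dW \qquad \forall t \in [0,T].
  \end{equation}
\end{defi}
In identities such as \eqref{eq:sol}, elements of $V'$ and of $L^1(D)$
are compared as functionals on $V \cap L^\infty(D)$; we check below
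that this loses no information. By difference, every term of
\eqref{eq:sol} then lies in $V' \cap L^1(D)$, as in the formulation of
\cite{MS20}. Two solutions are identified if their first components
are indistinguishable and their second components agree a.e. For
$p \in [0,\infty[$, a strong solution belongs to $\cJ_p$ if
\[
  X \in L^p(\Omega;E), \qquad
  \xi,\ j(X)+j^*(\xi) \in L^{p/2}(\Omega;L^1(Q)).
\]

\begin{thm}
  \label{thm:main}
  Let $X_0 \in L^0(\Omega,\cF_0;H)$.
  \begin{itemize}
  \item[\emph{(a)}] Equation \eqref{eq:0} has exactly one strong
    solution $(X,\xi)$. It belongs to $\cJ_0$; in particular, $X$ has
    continuous paths in $H$.
  \item[\emph{(b)}] If $X_0 \in L^p(\Omega;H)$ with $0<p<\infty$, then
    $(X,\xi) \in \cJ_p$ and
    \[
      \E\norm{X}_E^p + \E\norm{\xi}_{L^1(Q)}^{p/2}
      + \E\norm{j(X)+j^*(\xi)}_{L^1(Q)}^{p/2}
      \leq c\bigl(1+\E\norm{X_0}^p\bigr).
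    \]
  \item[\emph{(c)}] If $B$ is Lipschitz and $\tilde X$ is the solution
    with initial datum $\tilde X_0$, then, for $0<p<\infty$,
    \[
      \E\norm{X-\tilde X}_E^p \leq c\E\norm{X_0-\tilde X_0}^p, \qquad
      \E\bigl(\norm{X-\tilde X}_E \wedge 1\bigr)
      \leq c\E\bigl(\norm{X_0-\tilde X_0} \wedge 1\bigr).
    \]
  \end{itemize}
  The constants do not depend on the initial data.
\end{thm}

\subsection{Classical tools}
\label{ssec:tools}
\emph{The resolvent of $A$.}
By the Lax--Milgram theorem, $J_\delta:=(I+\delta A)^{-1}$ is an
isomorphism from $V'$ onto $V$, and
$AJ_\delta v=J_\delta Av=(v-J_\delta v)/\delta$ for $v \in V$. On $H$
it is the resolvent of the maximal monotone linear operator $A_2$, so
it converges strongly to the identity as $\delta \to 0$. By (ii) and
(iii), its restriction to $H$ extends to a positive linear contraction
of $L^1(D)$, again denoted by $J_\delta$, with $J_\delta 1 \leq 1$. By
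density, $J_\delta f \to f$ in $L^1(D)$ for all $f \in L^1(D)$.

Given $\psi \in L^\infty(D)$, let $\varphi \in V$ be defined by
$\ip{h}{\varphi}=\int_D \psi J_\delta h$ for all $h \in V'$. For
$h \in H$ this is bounded by $\norm{\psi}_{L^\infty}\norm{h}_{L^1}$.
Hence $\varphi \in V \cap L^\infty(D)$, and
$\int_D h\varphi=\int_D \psi J_\delta h$ for all $h \in L^1(D)$.
Testing with these $\varphi$ shows that $J_\delta$ may be applied term
by term to identities like \eqref{eq:sol}. It also shows that an
element $h$ of $V'$ or $L^1(D)$ that vanishes on $V \cap L^\infty(D)$
satisfies $J_\delta h=0$ for all $\delta$, and so is zero.

\medskip\noindent
\emph{The graph $\beta$.}
It is closed, each set $\beta(r)$ is an interval, and
$j(r)+j^*(y)=ry \geq 0$ for $y \in \beta(r)$. Since $\beta$ is
monotone and everywhere defined,
\[
  m(k) := \sup\bigl\{\abs{y}:\ y \in \beta(r),\ \abs{r} \leq k\bigr\}
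\]
is finite for all $k \geq 0$. The Yosida approximation
$\beta_\lambda:=(I-(I+\lambda\beta)^{-1})/\lambda$, $\lambda>0$, is
increasing and Lipschitz, vanishes at zero, and satisfies
\begin{equation}
  \label{eq:yos}
  \beta_\lambda(r) \in \beta\bigl(r-\lambda\beta_\lambda(r)\bigr),
  \qquad \abs{\beta_\lambda(r)} \leq m(\abs{r}).
\end{equation}

\medskip\noindent
\emph{Stochastic calculus.}
By \emph{data} we mean a pair $(X_0,G)$ consisting of an initial datum
and a progressive process $G$ with paths in $L^2(0,T;\cL^2)$. The data
for which
\[
  \E\norm{X_0}^2 + \E\int_0^T \norm{G}_{\cL^2}^2\,ds < \infty
\]
form a Hilbert space $\cD$. For a continuous adapted $H$-valued
process $Y$ we put
\[
  R_t(Y,G) := \norm{Y(0)}^2 + \int_0^t \norm{G}_{\cL^2}^2\,ds
  + 2\int_0^t YG\,dW.
\]
Stochastic integrals are \emph{local}: if two integrands agree a.e.\
on $\Omega_0 \times (0,T)$, with $\Omega_0 \in \cF$, then their
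integrals have the same paths a.s.\ on $\Omega_0$. From the
variational theory of Pardoux, Krylov and Rozovski\u{\i} we use only
the following two facts \cite[Theorems~4.2.4 and~4.2.5]{LR}, in which
$(X_0,G) \in \cD$.
\begin{itemize}
\item[(V1)] If $\gamma:\erre \to \erre$ is increasing and Lipschitz
  with $\gamma(0)=0$, there is a unique adapted $Y \in L^2(\Omega;E)$
  such that $Y+\int_0^\cdot (AY+\gamma(Y))\,ds=X_0+G \cdot W$.
\item[(V2)] If $Y \in L^2(\Omega;E)$ is adapted and
  $Y+\int_0^\cdot v\,ds=X_0+G \cdot W$ for a progressive
  $v \in L^2(\Omega \times (0,T);V')$, then
  $\norm{Y(t)}^2+2\int_0^t \ip{v}{Y}\,ds=R_t(Y,G)$ for all $t$, a.s.
\end{itemize}

All our estimates in expectation come from the next lemma.
\begin{lemma}
  \label{lm:mom}
  Let $Y$ and $G$ be as in the definition of $R$, and let $Z \geq 0$
  be a continuous increasing adapted process. Suppose that, almost
  surely,
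  \[
    \norm{Y(t)}^2 + Z_t \leq R_t(Y,G) \quad \text{for all } t,
    \qquad
    \norm{G(t)}_{\cL^2} \leq g(t)+L\norm{Y(t)} \quad \text{for a.e.\ } t,
  \]
  where $g \geq 0$ is progressive and $L \geq 0$ is a constant. Then,
  for $p>0$ and $t \leq T$,
  \[
    \E\bigl(Y_t^{*2}+Z_t\bigr)^{p/2} \leq c(p,L,T)
    \E\Bigl(\norm{Y(0)}^2+\int_0^t g^2\,ds\Bigr)^{p/2}.
  \]
\end{lemma}
The hypotheses are preserved if $Y$ and $Z$ are stopped at a stopping
time $\tau$ and $G$ is replaced by $\ind{[0,\tau]}G$. They are also
preserved if all three are multiplied by $\ind{\Gamma}$, with
$\Gamma \in \cF_0$.
\begin{proof}
  Let $\rho$ be the expectation on the right, which we may suppose
  finite. Stopping as soon as $\norm{Y} \geq n$ gives
  $Y^* \leq n \vee \norm{Y(0)}$, so by monotone convergence we may
  assume that $\E Y_t^{*p}<\infty$. For $s \leq t$ let
  $h(s):=\E(Y_s^{*2}+Z_s)^{p/2}$. We have
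  $Y_s^{*2}+Z_s \leq 2\sup_{r \leq s}R_r(Y,G)$, and the quadratic
  variation of $(YG) \cdot W$ at time $s$ is at most
  $Y_s^{*2}\int_0^s \norm{G}_{\cL^2}^2\,dr$. The
  Burkholder--Davis--Gundy inequality with exponent $p/2$ and Young's
  inequality give
  \[
    h(s) \leq \tfrac14 \E Y_s^{*p} + c\rho
    + c\E\Bigl(\int_0^s \norm{Y}^2\,dr\Bigr)^{p/2}.
  \]
  Moreover, for every $\eps>0$,
  \[
    \Bigl(\int_0^s \norm{Y}^2\,dr\Bigr)^{p/2}
    \leq \eps Y_s^{*p} + c_\eps \int_0^s \norm{Y}^p\,dr.
  \]
  This is H\"older's inequality if $p \geq 2$, and follows from
  $\norm{Y}^2 \leq (Y_s^*)^{2-p}\norm{Y}^p$ and Young's inequality if
  $p<2$. Hence $h$ is bounded and
  $h(s) \leq \frac12 h(s)+c\rho+c\int_0^s h\,dr$. Gronwall's lemma
  completes the proof.
\end{proof}


\section{Pathwise continuity via a maximum principle}
\label{sec:add}
Given data $(X_0,G)$, we study the equation with additive noise
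\begin{equation}
  \label{eq:add}
  dX + AX\,dt + \beta(X)\,dt \ni G\,dW, \qquad X(0)=X_0.
\end{equation}
Its strong solutions are defined as in Definition~\ref{def:sol}, with
$G$ in place of $B(X)$. The starting point is deterministic.

\begin{lemma}
  \label{lm:max}
  Let $f \in L^1(Q)$, and let $u:[0,T] \to H$ belong to $L^1(0,T;V)$
  and satisfy
  \[
    u(t) + \int_0^t Au\,ds = \int_0^t f\,ds \qquad \forall t \in [0,T].
  \]
  If $a,b \geq 0$ and $f \leq b$ a.e.\ on $\{u>a\}$, then
  $u(t) \leq a+bt$ a.e.\ in $D$, for every $t$.
\end{lemma}
\begin{proof}
  We first show that
  \begin{equation}
    \label{eq:kato}
    \int_{\{v>k\}} Av \geq 0 \qquad \forall v \in \dom(A_2),\ k \geq 0.
  \end{equation}
  From $v \leq k+(v-k)^+$ we get $J_\delta v \leq k+J_\delta(v-k)^+$,
  hence
  \[
    \int_{\{v>k\}} (v-J_\delta v)
    \geq \int_D (v-k)^+ - \int_D J_\delta(v-k)^+ \geq 0.
  \]
  Since $(v-J_\delta v)/\delta=J_\delta Av \to Av$ in $H$,
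  \eqref{eq:kato} follows.

  Now fix $\eps>0$ and put $w(t):=J_\delta u(t)-(a+\eps+bt)$. Applying
  $J_\delta$ to the equation gives
  \[
    w(t) = -(a+\eps) + \int_0^t (J_\delta f-b-AJ_\delta u)\,ds,
  \]
  with an integrand in $L^1(Q)$. For a.e.\ $x \in D$ we apply the chain
  rule to the positive part of the absolutely continuous function
  $w(\cdot,x)$. Integrating over $D$ and using \eqref{eq:kato} with
  $v=J_\delta u(s)$ and $k=a+\eps+bs$, we obtain
  \[
    \int_D w(t)^+ \leq \int_0^t\!\!\int_{\{w(s)>0\}} (J_\delta f-b)
    \leq \norm{J_\delta f-f}_{L^1(Q)}
    + \int_{Q \cap \{J_\delta u-u>\eps\}} \abs{f}.
  \]
  The last inequality holds because, where $w>0$, either $u>a$, and
  then $f \leq b$, or $J_\delta u-u>\eps$. As $\delta \to 0$,
  $J_\delta f \to f$ and $J_\delta u \to u$ in $L^1(Q)$, so the
  right-hand side tends to zero. The left-hand side tends to
  $\int_D (u(t)-a-\eps-bt)^+$, and $\eps$ is arbitrary.
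\end{proof}

\begin{coroll}
  \label{cor:loc}
  Let $(X,\xi)$ and $(\tilde X,\tilde\xi)$ be strong solutions to
  \eqref{eq:add} whose data agree on an event $\Omega_0 \in \cF$.
  Then, a.s.\ on $\Omega_0$, $X=\tilde X$ on $[0,T]$ and
  $\xi=\tilde\xi$ a.e.\ in $Q$.
\end{coroll}
\begin{proof}
  On $\Omega_0$ the stochastic integrals agree, by locality. As
  $\beta$ is monotone, Lemma~\ref{lm:max} applies pathwise to
  $u=X-\tilde X$ and $f=\tilde\xi-\xi$, with $a=b=0$. Thus
  $X \leq \tilde X$, and $X=\tilde X$ by symmetry. The equation then
  gives $\int_0^t (\xi-\tilde\xi)\,ds=0$ for all $t$.
\end{proof}

For $(X_0,G) \in \cD$ and $\lambda>0$, let $X_\lambda$ be the solution
provided by (V1) to
\begin{equation}
  \label{eq:reg}
  X_\lambda + \int_0^\cdot (AX_\lambda+\xi_\lambda)\,ds
  = X_0 + G \cdot W, \qquad \xi_\lambda := \beta_\lambda(X_\lambda).
\end{equation}
Let a tilde mark the objects associated with a second pair of data,
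and consider the energy inequalities
\begin{gather}
  \label{eq:en}
  \norm{X(t)}^2 + 2C\int_0^t \norm{X}_V^2\,ds
  + 2\int_0^t\!\!\int_D \xi X \leq R_t(X,G),\\
  \label{eq:diff}
  \norm{X(t)-\tilde X(t)}^2 + 2C\int_0^t \norm{X-\tilde X}_V^2\,ds
  \leq R_t(X-\tilde X,G-\tilde G),
\end{gather}
both meant for all $t$, almost surely. By (V2), (i), and the
monotonicity of $\beta_\lambda$, they hold with $X_\lambda$,
$\xi_\lambda$, $\tilde X_\lambda$ in place of $X$, $\xi$, $\tilde X$.

\begin{lemma}
  \label{lm:conv}
  For all $(X_0,G) \in \cD$, the processes $X_\lambda$ converge in
  $L^2(\Omega;E)$ as $\lambda \to 0$.
\end{lemma}
\begin{proof}
  By \eqref{eq:diff} and Lemma~\ref{lm:mom}, with $p=2$, $L=0$ and
  $g=\norm{G-\tilde G}_{\cL^2}$, the maps $(X_0,G) \mapsto X_\lambda$
  are Lipschitz from $\cD$ to $L^2(\Omega;E)$, uniformly in $\lambda$.
  It is therefore enough to prove that $(X_\lambda)$ is Cauchy for a
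  dense set of data.

  The space $K:=\{v \in V \cap L^\infty(D): Av \in L^\infty(D)\}$
  contains $J_\delta L^\infty(D)$ for every $\delta$, so it is dense
  in $H$. Call the data \emph{regular} if $M:=X_0+G \cdot W$ stays in
  a fixed bounded subset of a finite-dimensional subspace of $K$.
  Regular data are dense in $\cD$. Indeed, there are orthogonal
  projections $P_n$ onto finite-dimensional subspaces of $K$ that
  converge strongly to the identity of $H$, and then
  $(P_nX_0,P_nG) \to (X_0,G)$ in $\cD$. For fixed $n$, the data
  \[
    \bigl(\ind{\{\norm{P_nX_0} \leq k\}}P_nX_0,\
    \ind{[0,\sigma_k]}P_nG\bigr), \qquad
    \sigma_k := \inf\{t: \norm{P_nM(t)} \geq k\} \wedge T,
  \]
  are regular and converge to $(P_nX_0,P_nG)$ as $k \to \infty$.

  Suppose then that the data are regular. All norms on a
  finite-dimensional space being equivalent, $M$ is continuous in $V$
  and $\abs{M},\abs{AM} \leq a$ for a constant $a$. The process
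  $u:=X_\lambda-M$ solves the equation of Lemma~\ref{lm:max} with
  $f=-\xi_\lambda-AM$. Where $u>a$ we have $X_\lambda>0$, hence
  $\xi_\lambda \geq 0$ and $f \leq a$. Therefore $u \leq a(1+T)$. The
  same argument applies to $-u$, so that
  \[
    \abs{X_\lambda} \leq a(2+T), \qquad
    \abs{\xi_\lambda} \leq \kappa := m\bigl(a(2+T)\bigr)
    \qquad \forall \lambda>0.
  \]
  By \eqref{eq:yos} and the monotonicity of $\beta$,
  \[
    (\xi_\lambda-\xi_\mu)(X_\lambda-X_\mu)
    \geq (\xi_\lambda-\xi_\mu)(\lambda\xi_\lambda-\mu\xi_\mu)
    \geq -2\kappa^2(\lambda+\mu).
  \]
  The equation for $X_\lambda-X_\mu$ has zero data, and (V2) yields
  \[
    \norm{X_\lambda(t)-X_\mu(t)}^2
    + 2C\int_0^t \norm{X_\lambda-X_\mu}_V^2\,ds
    \leq 4\kappa^2\abs{Q}(\lambda+\mu) \qquad \forall t \in [0,T].
    \qedhere
  \]
\end{proof}

We denote the limit, which is a continuous adapted process, by
$\Phi(X_0,G)$.

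\begin{prop}
  \label{prop:add}
  For $(X_0,G) \in \cD$, equation \eqref{eq:add} has a strong solution
  $(X,\xi)$ with $X=\Phi(X_0,G)$. These solutions satisfy
  \eqref{eq:en} and \eqref{eq:diff}.
\end{prop}
\begin{proof}
  Since $\int_0^T \norm{X_\lambda-X}^2\norm{G}_{\cL^2}^2\,ds \to 0$ in
  probability, $R(X_\lambda,G) \to R(X,G)$ uniformly on $[0,T]$ in
  probability. The same is true for differences, so \eqref{eq:diff}
  passes to the limit.

  By \eqref{eq:en} and Lemma~\ref{lm:mom},
  $\E\int_Q \xi_\lambda X_\lambda$ is bounded in $\lambda$.
  Distinguishing the cases $\abs{X_\lambda} \leq k$ and
  $\abs{X_\lambda}>k$, we see that
  \[
    \abs{\xi_\lambda} \leq m(k) + \xi_\lambda X_\lambda/k
    \qquad \forall k>0.
  \]
  Hence $(\xi_\lambda)$ is uniformly integrable on $\Omega \times Q$.
  By the Dunford--Pettis theorem there are $\lambda_n \to 0$ such that
  $\xi_n:=\xi_{\lambda_n}$ has a weak limit $\xi$ in
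  $L^1(\Omega \times Q)$. Passing to a subsequence, we may assume that
  $X_n:=X_{\lambda_n} \to X$ both a.s.\ in $E$ and a.e.\ in
  $\Omega \times Q$, and that $R(X_n,G) \to R(X,G)$ uniformly, a.s.
  Mazur's lemma provides finite convex combinations
  \[
    \bar\xi_n = \sum_{k \geq n} \theta_{nk}\xi_k, \qquad
    \norm{\bar\xi_n-\xi}_{L^1(\Omega \times Q)} \leq 2^{-n}.
  \]
  They converge to $\xi$ a.e.\ in $\Omega \times Q$ and a.s.\ in
  $L^1(Q)$. As they are predictable, $\xi$ has a predictable version.
  Averaging \eqref{eq:reg} with the weights $\theta_{nk}$ and letting
  $n \to \infty$ gives $X+\int_0^\cdot (AX+\xi)\,ds=X_0+G \cdot W$.

  Fix a point of $\Omega \times Q$ at which $X_n \to X$ and
  $\bar\xi_n \to \xi$. By \eqref{eq:yos}, the real sequence $(\xi_n)$
  is bounded and $\xi_n \in \beta(X_n-\lambda_n\xi_n)$. As $\beta$ is
  closed, $\liminf\xi_n$ and $\limsup\xi_n$ belong to the interval
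  $\beta(X)$. So does $\xi$, which lies between them. At the same
  point $\xi_n(X_n-X) \to 0$, whence
  \[
    0 \leq \sum_{k \geq n} \theta_{nk}\xi_kX_k \longrightarrow \xi X.
  \]
  Averaging the inequalities \eqref{eq:en} for $(X_k,\xi_k)$ with the
  weights $\theta_{nk}$ and applying Fatou's lemma pathwise, we obtain
  \eqref{eq:en} for $(X,\xi)$.
\end{proof}

Uniqueness now transfers these properties to arbitrary solutions. The
next statement takes the place of the generalized It\^o formula.
\begin{thm}
  \label{thm:cont}
  For arbitrary data, every strong solution to \eqref{eq:add} belongs
  to $\cJ_0$ and satisfies \eqref{eq:en}. Any two strong solutions,
  with possibly different data, satisfy \eqref{eq:diff}.
\end{thm}
\begin{proof}
  Let $\Gamma_n:=\{\norm{X_0} \leq n\}$ and
  $\tau_n:=\inf\{t: \int_0^t \norm{G}_{\cL^2}^2\,ds \geq n\} \wedge T$.
  The data $(\ind{\Gamma_n}X_0,\ind{[0,\tau_n]}G)$ belong to $\cD$ and
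  agree with $(X_0,G)$ on $\Omega_n:=\Gamma_n \cap \{\tau_n=T\}$. By
  Corollary~\ref{cor:loc}, the given solution agrees on $\Omega_n$
  with a solution constructed in Proposition~\ref{prop:add}. The
  events $\Omega_n$ increase to a set of full probability. This proves
  that $X$ is continuous and, by locality, that \eqref{eq:en} and
  \eqref{eq:diff} hold. Finally, \eqref{eq:en} shows that
  $j(X)+j^*(\xi)=\xi X \in L^1(Q)$ a.s.
\end{proof}


\section{Existence and uniqueness}
\label{sec:ex}
A strong solution to \eqref{eq:0} is also a strong solution to
\eqref{eq:add} with $G=B(X)$. By Theorem~\ref{thm:cont} it belongs to
$\cJ_0$ and satisfies the energy inequalities. The next two
propositions therefore prove Theorem~\ref{thm:main}(a).

\begin{prop}
  Equation \eqref{eq:0} has at most one strong solution.
\end{prop}
\begin{proof}
  Given two solutions, let
  $\tau_n:=\inf\{t: \norm{X(t)} \vee \norm{\tilde X(t)} \geq n\}
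  \wedge T$. Before $\tau_n$ we have
  $\norm{B(X)-B(\tilde X)}_{\cL^2} \leq N_n\norm{X-\tilde X}$.
  Lemma~\ref{lm:mom} with $g=0$, applied to \eqref{eq:diff} stopped at
  $\tau_n$, gives $X=\tilde X$ on $[0,\tau_n]$. Almost surely
  $\tau_n=T$ for large $n$, so $X=\tilde X$. Then $\xi=\tilde\xi$ by
  Corollary~\ref{cor:loc}.
\end{proof}

\begin{prop}
  Equation \eqref{eq:0} has a strong solution for every
  $X_0 \in L^0(\Omega,\cF_0;H)$.
\end{prop}
\begin{proof}
  Suppose first that $X_0 \in L^2(\Omega;H)$ and that $B$ is
  Lipschitz. The map $\Lambda Y:=\Phi(X_0,B(Y))$ acts on the Banach
  space of adapted processes in $L^2(\Omega;C([0,T];H))$. By
  \eqref{eq:diff} and Lemma~\ref{lm:mom} with $L=0$,
  \[
    \E(\Lambda Y-\Lambda\tilde Y)_t^{*2}
    \leq c\int_0^t \E(Y-\tilde Y)_s^{*2}\,ds \qquad \forall t \in [0,T].
  \]
  Thus a power of $\Lambda$ is a contraction, and $\Lambda$ has a
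  fixed point. By Proposition~\ref{prop:add}, this is the first
  component of a strong solution.

  Next let $X_0 \in L^2(\Omega;H)$ and let $B$ be locally Lipschitz.
  Put $B_n:=B \circ \pi_n$, where $\pi_n$ is the metric projection
  onto the closed ball of radius $n$ in $H$. Each $B_n$ is Lipschitz
  and satisfies the growth bound with the same constant $N$. Let
  $(X_n,\xi_n)$ be the corresponding solution, and set
  \[
    \tau_n := \inf\{t: \norm{X_n(t)} \geq n\} \wedge T, \qquad
    \Omega_n := \{(X_n)_T^*<n\}.
  \]
  By \eqref{eq:en} and Lemma~\ref{lm:mom} with $g=L=N$, the moments
  $\E(X_n)_T^{*2}$ are bounded in $n$, so $\P(\Omega_n) \to 1$. Let
  $k \geq n$. Before $\tau_n$ we have $B_n(X_n)=B_k(X_n)$, hence
  $\norm{B_k(X_k)-B_n(X_n)}_{\cL^2} \leq N_k\norm{X_k-X_n}$. As in the
  previous proof, $X_k=X_n$ on $[0,\tau_n]$. On $\Omega_n$ it follows
  that $X_k=X_n$ and $B_k(X_k)=B_n(X_n)=B(X_n)$ on all of $[0,T]$, and
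  then $\xi_k=\xi_n$ by Corollary~\ref{cor:loc}. The sequence
  $(X_n,\xi_n)$ is thus a.s.\ eventually constant. Its limit, set to
  zero where it does not exist, is predictable, and by locality it
  solves \eqref{eq:0} on each $\Omega_n$, hence almost surely.

  Finally, for general $X_0$, partition $\Omega$ into the sets
  $\Gamma_k:=\{k-1 \leq \norm{X_0}<k\} \in \cF_0$, $k \geq 1$. If
  $(X^k,\xi^k)$ is the solution with initial datum
  $\ind{\Gamma_k}X_0$, then $\sum_k \ind{\Gamma_k}(X^k,\xi^k)$ is a
  strong solution with initial datum $X_0$, again by locality.
\end{proof}


\section{Moment estimates and dependence on the initial datum}
\label{sec:mom}
The remaining assertions follow from the energy inequalities and
Lemma~\ref{lm:mom}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  Applying the lemma to \eqref{eq:en}, with $G=B(X)$ and $g=L=N$,
  gives
  \[
    \E\Bigl(\norm{X}_E^2+\int_Q \xi X\Bigr)^{p/2}
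    \leq c\bigl(1+\E\norm{X_0}^p\bigr).
  \]
  It remains to note that $\xi \in \beta(X)$ implies
  $j(X)+j^*(\xi)=\xi X \geq 0$ and $\abs{\xi} \leq m(1)+\xi X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
  Multiply \eqref{eq:diff} by $\ind{\Gamma}$, where
  $\Gamma \in \cF_0$, and apply the lemma with $g=0$ and $L$ equal to
  the Lipschitz constant of $B$. This gives, for every $p>0$,
  \[
    \E\ind{\Gamma}\norm{X-\tilde X}_E^p
    \leq c\E\ind{\Gamma}\norm{X_0-\tilde X_0}^p.
  \]
  The first estimate is the case $\Gamma=\Omega$. For the second, take
  $p=1$ and $\Gamma=\{\norm{X_0-\tilde X_0} \leq 1\}$:
  \[
    \E\bigl(\norm{X-\tilde X}_E \wedge 1\bigr)
    \leq \P(\Omega \setminus \Gamma)
    + c\E\ind{\Gamma}\norm{X_0-\tilde X_0}
    \leq (1 \vee c)\E\bigl(\norm{X_0-\tilde X_0} \wedge 1\bigr).
    \qedhere
  \]
\end{proof}


\end{document}
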